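\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\mc}{\mathcal}
\newcommand{\Pol}{\mathsf{P}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\agr}{\operatorname{agr}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}
\title{Hardness of Finding Independent Sets in $2$-Colorable\\ Hypergraphs beyond Polylogarithmic Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Saket~\cite{Saket} used a $4$-query PCP verifier to show that independent sets of $n/(\log n)^c$ vertices are hard to find in $2$-colorable $4$-uniform hypergraphs. We implement such a verifier on a much shorter code and obtain the following.

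\smallskip\noindent
Unless NP $\subseteq$ DTIME$(2^{\mathrm{poly}(\log N)})$, for every constant $\eps>0$:
\begin{itemize}
\item No polynomial time algorithm finds an independent set of $n/2^{(\log n)^{1/3-\eps}}$ vertices in every $n$-vertex $2$-colorable $4$-uniform hypergraph.
\item No polynomial time algorithm finds an independent set of $n/2^{(\log n)^{1/2-\eps}}$ vertices in every $n$-vertex $2$-colorable $6$-uniform hypergraph.
\end{itemize}
For $2$-colorable $4$-uniform hypergraphs the best earlier factor was $(\log n)^{1-o(1)}$, due to Bhangale~\cite{Bhangale}, and it applied only to coloring. Both of our factors also exceed the bound $2^{(\log n)^{1/10-o(1)}}$ of Huang~\cite{Huang}, which needed uniformity $8$.

The analysis replaces reverse hypercontractivity by an elementary mixing estimate that holds on the code of cubic polynomials. It is combined with a Label Cover instance whose labels have $k^{1+o(1)}$ bits and whose soundness against matrices of rank $k$ is $2^{-2k}$.
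\end{abstract}

\section{Introduction}
A hypergraph is \emph{$r$-uniform} if all its hyperedges have $r$ vertices. A set of vertices is \emph{independent} if no hyperedge lies inside it, and its \emph{relative size} is the fraction of the vertices that it contains. The hypergraph is \emph{$t$-colorable} if its vertex set is a union of $t$ independent sets. Thus a $2$-colorable hypergraph has an independent set of relative size $\frac12$. We ask how large an independent set can be found efficiently under this promise.

For $r=4$ the first strong hardness results are due to Guruswami, H\aa stad and Sudan~\cite{GHS} and Holmerin~\cite{Holmerin}. Saket~\cite{Saket} improved them exponentially, showing that relative size $(\log n)^{-c}$ is quasi-NP-hard\footnote{We call a problem \emph{quasi-NP-hard} if {\sc 3SAT} reduces to it in deterministic time $2^{\mathrm{poly}(\log N)}$, as in \cite{KS,Varma,Huang}. The reduction of \cite{Saket} is faster, running in time $N^{O(\log\log N)}$. Logarithms are to base $2$.} to attain for some $c>0$. His reduction uses the Long Code, whose length limits the factor to a polylogarithm however much time the reduction is given. Shorter codes have since given far larger factors, but only with more colors or larger hyperedges. Our main result gives such a factor in the original setting.

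\begin{theorem}\label{thm-4}
For every constant $\eps>0$, finding an independent set of relative size $2^{-(\log n)^{1/3-\eps}}$ in an $n$-vertex $2$-colorable $4$-uniform hypergraph is quasi-NP-hard.
\end{theorem}

Two more vertices per hyperedge allow a better exponent.

\begin{theorem}\label{thm-6}
For every constant $\eps>0$, finding an independent set of relative size $2^{-(\log n)^{1/2-\eps}}$ in an $n$-vertex $2$-colorable $6$-uniform hypergraph is quasi-NP-hard.
\end{theorem}

It follows that these hypergraphs are hard to color with $2^{(\log n)^{1/3-\eps}}$ and $2^{(\log n)^{1/2-\eps}}$ colors respectively.

\subsection{Problem Definition}
We use the gap problem of \cite{Saket}.
\begin{definition}
In {\sc ISColor}$(r,t,Q)$ the input is an $r$-uniform hypergraph on $n$ vertices, and the task is to tell apart two cases.
\begin{itemize}
\item[] \textnormal{YES Case:} The hypergraph is $t$-colorable.
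\item[] \textnormal{NO Case:} Every independent set has fewer than $n/Q$ vertices.
\end{itemize}
\end{definition}
For $n/Q>r$, hardness passes from $r$ to $r+1$: extend each hyperedge by one further vertex in all possible ways.

\subsection{Previous Work}
Polynomial time algorithms color $2$-colorable $4$-uniform hypergraphs with about $n^{3/4}$ colors~\cite{CF,KMR}. On the hardness side, Saket~\cite{Saket} treated {\sc ISColor}$(4,2,(\log n)^c)$, and Dinur and Guruswami~\cite{DG} treated {\sc ISColor}$(6,2,(\log n)^c)$. Bhangale~\cite{Bhangale} showed that coloring a $2$-colorable $4$-uniform hypergraph is NP-hard with $(\log n)^c$ colors and quasi-NP-hard with $(\log n)^{1-o(1)}$ colors. To our knowledge no larger factor was known for this class. Almost polynomial factors are known if the hypergraph is only \emph{almost} $2$-colorable~\cite{KSalmost}.

Guruswami, Harsha, H\aa stad, Srinivasan and Varma~\cite{GHHSV} used the Short Code~\cite{BGHMRS} to reach $Q=2^{2^{\Omega(\sqrt{\log\log n})}}$ for $(r,t)=(8,2)$ and $(4,4)$. Khot and Saket~\cite{KS} introduced Label Cover with matrix labels and reached $Q=2^{(\log n)^{\Omega(1)}}$ for $(12,2)$. Varma~\cite{Varma} obtained the same for $(8,2)$ and $(4,4)$. The best exponent we know of is Huang's $Q=2^{(\log n)^{1/10-o(1)}}$ for $(8,2)$~\cite{Huang}.\footnote{An early version of \cite{Huang} stated the exponent $1/4-o(1)$. The source file of \cite{Huang} also mentions an extension to uniformity $6$ by Khot, Saket and Thiruvenkatachari, of which we know no published account. Theorems \ref{thm-4} and \ref{thm-6} go beyond these statements too.}

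Recent work concerns uniformity below $4$, where the factors are smaller. Bhangale, KM and Rubin-Toles~\cite{BKR} show that coloring $2$-colorable $3$-uniform hypergraphs with $O((\log n)^{1/8})$ colors is quasi-NP-hard. The preprints \cite{FMW,OpenAI} give NP-hardness of coloring $3$-colorable graphs with any constant number of colors.

\subsection{Our Results}
Both theorems follow from a trade-off between the gap and the running time.

\begin{theorem}\label{thm-tradeoff}
Let $(r,j)$ be $(4,3)$ or $(6,2)$. Given a {\sc 3SAT} instance of size $N$ and an integer $K\ge\log N$, one can construct in deterministic time
\[ 2^{O(\Delta^j)},\qquad \Delta=K(\log N\cdot\log K)^9, \]
an $r$-uniform hypergraph with the following properties.

\smallskip\noindent
\textnormal{YES Case:} If the formula is satisfiable, the hypergraph is $2$-colorable.

\smallskip\noindent
\textnormal{NO Case:} Otherwise, every independent set has relative size less than $2^{1-K}$.
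\end{theorem}

The case $r=4$ is proved in Section \ref{sec-4} and the case $r=6$ in Section \ref{sec-6}. Section \ref{sec-LC} constructs the Label Cover instance used by both. The only substantial result that we quote is the line-point low degree test (Theorem \ref{thm-ldt}).

Our reductions need more than $N^{O(\log\log N)}$ time, so we do not improve on \cite{Saket,Bhangale} within that time bound. Nor do we improve the results of \cite{Saket} on {\sc Max-E$3$-SAT} and {\sc Max-E$k$-Set-Splitting}.

\subsection{Techniques}
View a code position as a Boolean function $X$ of the label, colored by its value at the correct label. In this language the test of \cite{Saket} queries
\[ X,\quad X+1+ch,\qquad Y,\quad Y+1+(1+c)h', \]
where $c$ is a random function of the projected label and $h,h'$ are random functions of the two full labels. The first pair is split if $c$ vanishes at the correct label, and the second pair is split otherwise. We take $c$ quadratic and $h,h'$ affine, so that $X$ and $Y$ can be cubic. Products of low degree polynomials as noise come from \cite{DG,GHHSV}, and the use of rank to control their effect comes from \cite{KS,Varma}.

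The soundness analysis needs every dense set to contain many pairs $(X,X+1+ch)$. In \cite{Saket} this follows from reverse hypercontractivity on product spaces~\cite{MOS}, and our code has no such product structure. We observe that $ch$ is distributed as $c+ch$, and we add the two summands in turn. Each step is then an average over a subgroup, and two uses of Cauchy--Schwarz show that a set of density $\delta$ contains a $\delta^4$ fraction of the pairs (Lemma \ref{lem-mixing}).

The Fourier characters that survive the noise yield symmetric matrices of rank $O(\log(1/\delta))$. We therefore need a Label Cover instance that is sound against such matrices, as in \cite{KS,Huang}. We follow their plan of a rank gap followed by a low degree test. The saving is that the soundness $2^{-\Omega(k)}$ against rank $k$ comes directly from a field of size $2^{O(k)}$, with no parallel repetition. For $k$ a large power of $\log N$, a label has only slightly more than $k$ bits. The cubic and quadratic codes then have dimensions about $k^3$ and $k^2$, which gives the exponents $1/3$ and $1/2$.

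\section{Preliminaries}
Let $L$ be a finite vector space over $\F_2$. We write $\Pol_j(L)$ for the space of functions $L\to\F_2$ of degree at most $j$, and $\Pol_j(L)^*$ for its dual. We identify $\Pol_1(L)^*$ with $\F_2\oplus L$: the pair $(b,p)$ sends the constant $1$ to $b$ and a linear function to its value at $p$.

A functional $\beta\in\Pol_2(L)^*$ is determined by the symmetric bilinear form $(h,h')\mapsto\beta(hh')$ on $\Pol_1(L)$. Its \emph{column space} is
\[ \col\beta=\{\,h'\mapsto\beta(hh')\ :\ h\in\Pol_1(L)\}\subseteq\F_2\oplus L, \]
and $\rank\beta=\dim\col\beta$. For each basis $(\xi_i)$ of $\col\beta$ there is a unique matrix $B$ over $\F_2$ with
\begin{equation}\label{eq-basis}
\beta(hh')=\sum_{i,j}B_{ij}\,\xi_i(h)\,\xi_j(h'),
\end{equation}
and $B$ is invertible.

A linear map $\pi:L\to L'$ acts on functionals by $(\pi\beta)(c)=\beta(c\circ\pi)$. In particular $\pi(b,p)=(b,\pi(p))$. Equation \eqref{eq-basis} gives the following.

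\begin{lemma}\label{lem-inj}
If $\pi$ is injective on $\col\beta$, then $(\pi\xi_i)$ is a basis of $\col(\pi\beta)$, and the matrix of $\pi\beta$ in this basis is $B$.
\end{lemma}

A real function $A$ on a finite $\F_2$-space $H$ has Fourier coefficients $\wh A(\alpha)=\E_X[A(X)(-1)^{\alpha(X)}]$ for $\alpha\in H^*$. We call a function $G$ on $\Pol_2(L')$ \emph{odd} if $G(1+c)=-G(c)$ for all $c$. In that case $\wh G(y)=0$ unless $y(1)=1$.

The next definition is a form of the matrix Label Cover of Khot and Saket~\cite{KS}.

\begin{definition}
A \emph{linear Label Cover instance} consists of a bipartite multigraph $(U,V,E)$ that is regular on $V$, two $\F_2$-spaces $L$ and $L'$, a nonempty set $Z_v\subseteq L$ for each $v\in V$, and a linear map $\pi_e:L\to L'$ for each $e\in E$.

A functional $\beta\in\Pol_2(L)^*$ \emph{respects} $v$ if $\beta(c)=0$ for every $c\in\Pol_2(L)$ that vanishes on $Z_v$. A \emph{rank-$k$ labeling} gives each $u\in U$ a functional $y_u\in\Pol_2(L')^*$. It gives each $v\in V$ either the symbol $\bot$, or a functional $\beta_v$ of rank at most $k$ that respects $v$ and has $\beta_v(1)=1$. It \emph{satisfies} the edge $e=(u,v)$ if $\beta_v\ne\bot$ and $\pi_e\beta_v=y_u$.
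\end{definition}

\begin{theorem}\label{thm-LC}
Given a {\sc 3SAT} instance of size $N\ge4$ and an integer $k\ge\log N$, put $\Delta_k=k(\log N\cdot\log k)^9$. One can construct in deterministic time $2^{O(\Delta_k)}$ a linear Label Cover instance with the following properties.
\begin{itemize}
\item[a.] The dimensions of $L$ and $L'$ are $O(\Delta_k)$.
\item[b.] For each $v\in V$ and each nonzero $\beta\in\Pol_2(L)^*$, a random edge $e$ at $v$ has $\pi_e\beta=0$ with probability at most $2^{-2k}$.
\item[c.] \textnormal{YES Case:} If the formula is satisfiable, there are $p_v\in Z_v$ and $p_u\in L'$ with $\pi_e(p_v)=p_u$ for all edges $e=(u,v)$.

\textnormal{NO Case:} Otherwise, no rank-$k$ labeling satisfies more than a $2^{-2k}$ fraction of the edges.
\end{itemize}
\end{theorem}

The proof is in Section \ref{sec-LC}. Throughout, a random $u\in U$ means the endpoint of a uniformly random edge. For $c\in\Pol_2(L')$ we write $c_e=c\circ\pi_e$. Both verifiers use the NO Case through the following form of the usual Fourier decoding.

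\begin{lemma}\label{lem-decode}
Assume the NO Case of Theorem \ref{thm-LC}. For each $u$ let $G_u:\Pol_2(L')\to[-1,1]$ be odd. For each $v$ let $\beta_v$ be a random variable that is either $\bot$ or a functional of rank at most $k$ respecting $v$. Then, counting the term as $0$ when $\beta_v=\bot$,
\[ \E_{e=(u,v)}\,\E_{\beta_v}\big|\wh G_u(\pi_e\beta_v)\big|\le 2^{-k}. \]
\end{lemma}
\begin{proof}
Since $G_u$ is odd, replacing $\beta_v$ by $\bot$ whenever $\beta_v(1)=0$ does not change the left side. Independently for each $u$, choose $y_u=y$ with probability at least $\wh G_u(y)^2$, which Parseval's identity allows. This gives a random rank-$k$ labeling. The expected fraction of edges that it satisfies is at least $\E\,\wh G_u(\pi_e\beta_v)^2$, so this quantity is at most $2^{-2k}$. Now apply Cauchy--Schwarz.
\end{proof}

\section{Independent Set in $2$-Colorable $4$-Uniform Hypergraphs}\label{sec-4}
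Let $\delta=2^{-K}$, and take the instance of Theorem \ref{thm-LC} with $k=8K+2$.

\medskip\noindent
{\bf Vertices.} For $v\in V$ let $\mc H^v$ be the space of restrictions to $Z_v$ of the functions in $\Pol_3(L)$. A \emph{point} is a pair $(v,X)$ with $X\in\mc H^v$. The vertex set of the hypergraph is $V\times\Pol_3(L)\times[4/\delta]$, and the vertex $(v,X,i)$ \emph{lies over} the point $(v,X|_{Z_v})$. These copies serve only to remove weights and repeated entries.

\medskip\noindent
{\bf Hyperedges.} Consider the following test, in which all choices other than $u$ are uniform and independent.
\begin{itemize}
\item[1.] Pick a random $u\in U$ and two edges $e=(u,v)$ and $e'=(u,w)$ at $u$.
\item[2.] Pick $c\in\Pol_2(L')$, $h,h'\in\Pol_1(L)$, $X\in\mc H^v$ and $Y\in\mc H^w$.
\item[3.] Output the points
\[ (v,X),\quad (v,X+1+c_eh),\quad (w,Y),\quad (w,Y+1+(1+c_{e'})h'). \]
\end{itemize}
Four distinct vertices form a hyperedge if, in some order, they lie over a possible output of the test.

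\subsection{Analysis: YES Case}
Give every vertex over $(v,X)$ the color $X(p_v)$. In Step 3 we have $c_e(p_v)=c(p_u)=c_{e'}(p_w)$. If this value is $0$, the first two points get different colors. If it is $1$, the last two do. So no hyperedge is monochromatic.

\subsection{Analysis: NO Case}
Suppose that some independent set has relative size at least $2\delta$. Let $\mc I$ be the set of points over which it has at least four vertices. Then no output of the test lies entirely in $\mc I$. Let $\mc I^v\subseteq\mc H^v$ be the part of $\mc I$ at $v$, with indicator $A_v$ and density $\mu_v$. All points at $v$ have the same number of vertices over them, and this number is at least $4/\delta$. Hence less than a $\delta$ fraction of all vertices belong to the independent set and lie over points outside $\mc I$. It follows that
\begin{equation}\label{eq-density}
\E_v[\mu_v]\ge\delta .
\end{equation}

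For an edge $e=(u,v)$ and $c\in\Pol_2(L')$ define
\[ \Phi_e(c)=\Pr_{X,h}\big[X\in\mc I^v,\ X+1+c_eh\in\mc I^v\big], \]
and let $\Phi_u(c)$ be the average of $\Phi_e(c)$ over the edges at $u$. Given $u$ and $c$, the two halves of the test are independent. Therefore
\begin{equation}\label{eq-indep}
\Phi_u(c)\,\Phi_u(1+c)=0\qquad\text{for all $u$ and $c$.}
\end{equation}

The next lemma takes the place of reverse hypercontractivity.

\begin{lemma}\label{lem-mixing}
For every edge $e=(u,v)$ we have $\E_c[\Phi_e(c)]\ge\mu_v^4$.
\end{lemma}
\begin{proof}
Let $S\subseteq\mc H^v$ have density $\mu(S)$. If $X$ is uniform in $\mc H^v$ and $W$ is independent and uniform in a subgroup, then
\begin{equation}\label{eq-coset}
\Pr[X\in S,\ X+W\in S]\ge\mu(S)^2 .
\end{equation}
Indeed, the left side is the mean square of the density of $S$ in a random coset.

Let $S_c=\{X\in\mc I^v: X+1+c_e\in\mc I^v\}$. The function $1+c$ is uniform in $\Pol_2(L')$, so $1+c_e$ is uniform in a subgroup of $\mc H^v$. By \eqref{eq-coset}, $\E_c[\mu(S_c)]\ge\mu_v^2$.

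Now fix $c$. Then $c_eh$ is uniform in a subgroup, so with probability at least $\mu(S_c)^2$ both $X$ and $X+c_eh$ lie in $S_c$. When they do, $X\in\mc I^v$ and $X+1+c_e(1+h)\in\mc I^v$. Since $1+h$ is distributed as $h$, we get $\Phi_e(c)\ge\mu(S_c)^2$. Averaging over $c$ and using Cauchy--Schwarz proves the lemma.
\end{proof}

Put $G_u(c)=\Phi_u(c)-\Phi_u(1+c)$. This function is odd and takes values in $[-1,1]$. By \eqref{eq-indep} we have $\Phi_uG_u=\Phi_u^2$. Lemma \ref{lem-mixing}, Equation \eqref{eq-density} and convexity then give
\begin{equation}\label{eq-lower}
\E_{e=(u,v)}\E_c\big[\Phi_e(c)G_u(c)\big]=\E_{u,c}\big[\Phi_u(c)^2\big]\ge\big(\E_v[\mu_v^4]\big)^2\ge\delta^8 .
\end{equation}

We next bound the left side from above. Regard $\alpha\in(\mc H^v)^*$ as a functional on $\Pol_3(L)$ that kills every function vanishing on $Z_v$. For $h\in\Pol_1(L)$ define $\alpha_h\in\Pol_2(L)^*$ by $\alpha_h(c)=\alpha(ch)$. The map $h\mapsto\alpha_h$ is linear. Call its image $\mc S_\alpha$.

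\begin{lemma}\label{lem-slice}
Every $\alpha_h$ respects $v$ and has rank at most $\dim\mc S_\alpha$.
\end{lemma}
\begin{proof}
If $c$ vanishes on $Z_v$ then so does $ch$, which proves the first claim. The dimension of $\mc S_\alpha$ is the rank of the pairing $(c,h')\mapsto\alpha(ch')$ on $\Pol_2(L)\times\Pol_1(L)$. It is therefore also the dimension of the space of functionals $h'\mapsto\alpha(ch')$ with $c\in\Pol_2(L)$. The elements of $\col\alpha_h$ have this form, with $c$ the product of $h$ and an affine function.
\end{proof}

Expanding $A_v$ in characters gives
\[ \Phi_e(c)=\sum_\alpha\wh A_v(\alpha)^2(-1)^{\alpha(1)}\,\E_h\big[(-1)^{(\pi_e\alpha_h)(c)}\big], \]
and hence
\begin{equation}\label{eq-expand}
\E_c\big[\Phi_e(c)G_u(c)\big]\le\sum_\alpha\wh A_v(\alpha)^2\,\Big|\E_h\big[\wh G_u(\pi_e\alpha_h)\big]\Big| .
\end{equation}
Note that $\sum_\alpha\wh A_v(\alpha)^2=\mu_v\le1$.

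Consider first an $\alpha$ with $\dim\mc S_\alpha>k$, and fix a $k$-dimensional subspace of $\mc S_\alpha$. By property (b) and a union bound, $\pi_e$ is injective on this subspace for all but a $2^{-k}$ fraction of the edges at $v$. For such an edge, $\pi_e\mc S_\alpha$ has dimension at least $k$, and so
\[ \Big|\E_h\big[\wh G_u(\pi_e\alpha_h)\big]\Big|=\Big|\E_c\big[G_u(c)\cdot\mathbf 1[\,y(c)=0\text{ for all }y\in\pi_e\mc S_\alpha\,]\big]\Big|\le2^{-k}. \]
On the other edges the same quantity is at most $1$. Thus these $\alpha$ contribute at most $2\cdot2^{-k}$ to the average of \eqref{eq-expand} over the edges.

\medskip\noindent
{\bf Labeling.} For each $v$, pick $\alpha$ with probability $\wh A_v(\alpha)^2$ and pick $h$ uniformly. Set $\beta_v=\alpha_h$ if $\dim\mc S_\alpha\le k$. Set $\beta_v=\bot$ otherwise, and also with the leftover probability $1-\mu_v$. By Lemmas \ref{lem-slice} and \ref{lem-decode}, the characters with $\dim\mc S_\alpha\le k$ contribute at most $2^{-k}$ to the average of \eqref{eq-expand}.

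Together with \eqref{eq-lower} this gives $\delta^8\le3\cdot2^{-k}=\frac34\delta^8$, a contradiction.

\subsubsection{Choice of parameters}
We have $\Delta_k=O(\Delta)$ and $\dim\Pol_3(L)=O(\Delta^3)$. So the hypergraph has $n\le2^{O(\Delta^3)}$ vertices and can be listed in time $2^{O(\Delta^3)}$. This proves Theorem \ref{thm-tradeoff} for $r=4$.

For Theorem \ref{thm-4} we may assume $\eps<1/3$. Take $K=\lceil(\log N)^{10/\eps}\rceil$. The running time is quasi-polynomial, and $\log n\le K^{3+3\eps}$ for large $N$. Hence $(\log n)^{1/3-\eps}\le K^{1-2\eps}\le K-1$, as required.

\section{Independent Set in $2$-Colorable $6$-Uniform Hypergraphs}\label{sec-6}
Let $\delta=2^{-K}$, and take the instance of Theorem \ref{thm-LC} with $k=12K+4$. The test below keeps one half of the $8$-query test of \cite{GHHSV,Varma} and replaces the other half by a pair without noise.

\medskip\noindent
{\bf Vertices.} These are as in Section \ref{sec-4}, with $\Pol_2(L)$ in place of $\Pol_3(L)$ and $[6/\delta]$ in place of $[4/\delta]$.

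\medskip\noindent
{\bf Hyperedges.} Six distinct vertices form a hyperedge if they lie over a possible output of the following test.
\begin{itemize}
\item[1.] Pick a random $u\in U$ and two edges $e=(u,v)$ and $e'=(u,w)$ at $u$.
\item[2.] Pick $c\in\Pol_2(L')$, $g,h,h'\in\Pol_1(L)$, $X,X'\in\mc H^v$ and $Y\in\mc H^w$.
\item[3.] Output the points $X,\ X+c_e+gh,\ X',\ X'+c_e+(1+g)h'$ at $v$, and the points $Y,\ Y+1+c_{e'}$ at $w$.
\end{itemize}

\subsection{Analysis: YES Case}
Color as before. If $c(p_u)=0$, the pair at $w$ is split. If $c(p_u)=1$, the first pair at $v$ is split when $g(p_v)=0$, and the second is split when $g(p_v)=1$.

\subsection{Analysis: NO Case}
Suppose that some independent set has relative size at least $2\delta$, and let $\mc I$ be the set of points over which it has at least six vertices. As before, $\mc I$ contains no output of the test, and \eqref{eq-density} holds.

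For $e=(u,v)$ let $\Phi_e(c)$ be the probability, given $e$ and $c$, that the four points at $v$ lie in $\mc I$. Let $\Psi_e(c)=\Pr_X[X\in\mc I^v,\ X+c_e\in\mc I^v]$. Write $\Phi_u$ and $\Psi_u$ for the averages over the edges at $u$. Then $\Phi_u(c)\Psi_u(1+c)=0$ for all $u$ and $c$.

The characters of $\mc H^v$ are the functionals in $\Pol_2(L)^*$ that respect $v$. Expanding in them,
\begin{align*}
\Psi_e(c)&=\sum_\alpha\wh A_v(\alpha)^2(-1)^{(\pi_e\alpha)(c)},\\
\Phi_e(c)&=\sum_{\alpha,\alpha'}\wh A_v(\alpha)^2\wh A_v(\alpha')^2\,\omega(\alpha,\alpha')\,(-1)^{(\pi_e(\alpha+\alpha'))(c)} .
\end{align*}
Here $\omega(\alpha,\alpha')$ is the probability over $g$ that $\alpha(gh)=\alpha'((1+g)h)=0$ for all $h\in\Pol_1(L)$. In particular
\[ \omega(0,0)=1\qquad\text{and}\qquad 0\le\omega(\alpha,\alpha')\le2^{-\max\{\rank\alpha,\,\rank\alpha'\}}. \]

All Fourier coefficients of $\Phi_u$ and $\Psi_u$ are thus nonnegative. Let $\mu_u$ be the average of $\mu_v$ over the edges at $u$. Keeping only the trivial characters and using convexity,
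\[ \E_c[\Phi_u(c)\Psi_u(c)]\ge\wh\Phi_u(0)\wh\Psi_u(0)\ge\mu_u^4\cdot\mu_u^2 . \]
The function $G_u(c)=\Psi_u(c)-\Psi_u(1+c)$ is odd, takes values in $[-1,1]$, and satisfies $\Phi_uG_u=\Phi_u\Psi_u$. Averaging over $u$ gives
\[ \delta^6\le\E_{e=(u,v)}\sum_{\alpha,\alpha'}\wh A_v(\alpha)^2\wh A_v(\alpha')^2\,\omega(\alpha,\alpha')\,\big|\wh G_u(\pi_e(\alpha+\alpha'))\big| . \]
The pairs in which some rank exceeds $k/2$ contribute at most $2^{-k/2}$. For the other pairs, $\alpha+\alpha'$ has rank at most $k$ and respects $v$. Apply Lemma \ref{lem-decode} with $\beta_v=\alpha+\alpha'$, choosing each such pair with probability $\wh A_v(\alpha)^2\wh A_v(\alpha')^2$. It shows that they contribute at most $2^{-k}$. Hence $\delta^6\le2\cdot2^{-k/2}=\delta^6/2$, a contradiction.

\subsubsection{Choice of parameters}
Since $\dim\Pol_2(L)=O(\Delta^2)$, the size and the running time are $2^{O(\Delta^2)}$. This proves Theorem \ref{thm-tradeoff} for $r=6$. For $\eps<1/2$ and $K=\lceil(\log N)^{10/\eps}\rceil$ we get $\log n\le K^{2+2\eps}$ for large $N$. So $(\log n)^{1/2-\eps}\le K^{1-\eps}\le K-1$, and Theorem \ref{thm-6} follows.

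\section{Label Cover with Low Rank Soundness}\label{sec-LC}
This section proves Theorem \ref{thm-LC}. We need the following result on low degree testing. For a function $F:\F_q^M\to\F_q$ and a line, consider the largest fraction of the line on which $F$ agrees with a univariate polynomial of degree at most $d$. Let $\agr(F)$ be the average of this fraction over all lines.

\begin{theorem}[Harsha, Kumar, Saptharishi and Sudan~\cite{HKSS}, strengthening Arora and Sudan~\cite{AS}]\label{thm-ldt}
There is a constant $\tau\in(0,1]$ such that, for all $q,M,d$ and all $F:\F_q^M\to\F_q$, some polynomial of total degree at most $d$ agrees with $F$ on at least an $\agr(F)-2(d/q)^\tau$ fraction of $\F_q^M$.
\end{theorem}

Assume that the formula has $N$ variables, adding unused ones if necessary. Set
\[ \ell=\lfloor\log k\rfloor+1,\qquad m=\lceil3\ell\log(2N+1)\rceil,\qquad d=6m,\qquad\theta=2^{-5k}. \]
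Let $q$ be the least power of $2$ with $2(d/q)^\tau\le\theta^4$. In particular $d/q\le\theta^4/2$. Write $\F=\F_q$ and $\D=\F^{4m}\times\F^{4m}$. We often use the Schwartz--Zippel lemma: a nonzero polynomial of degree at most $d$ vanishes on at most a $d/q$ fraction of the points.

\subsection{Equations with a Rank Gap}
Rank gaps of the following kind go back to the superposition complexity of \cite{KS}. Guruswami, Ren and Tang~\cite{GRT} obtain one using moment matrices. We give a direct proof of the version that we need.

Consider the nonempty subcubes of $\Omega=\{0,1\}^N$ that fix at most $3\ell$ variables. There are at most $2^m$ of them, and we name them by distinct strings in $\{0,1\}^m$. Let $M$ be an unknown matrix over $\F$ indexed by these subcubes. The system $\mc E$ consists of the equations
\begin{equation}\label{eq-system}
M(S_1,S_2)+M(S_3,S_3)+M(S_4,S_4)=\rho
\end{equation}
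for the following tuples $(S_1,S_2,S_3,S_4)$.
\begin{itemize}
\item[1.] $(\Omega,\Omega,\Omega,\Omega)$, with $\rho=1$.
\item[2.] $(S,S',\Omega,\Omega)$, with $\rho=0$, whenever $S\cap S'=\emptyset$, or $S=S'$ and some clause is false on all of $S$.
\item[3.] $(S,S,S',S'')$, with $\rho=0$, whenever $S'$ and $S''$ are the two halves of $S$ along a free variable.
\end{itemize}
The field has characteristic $2$, so the first two types say that $M(\Omega,\Omega)=1$ and $M(S,S')=0$. Each tuple occurs with only one value of $\rho$.

\begin{lemma}\label{lem-rank}
If $\sigma$ satisfies the formula, then $M(S,S')=\mathbf 1[\sigma\in S]\,\mathbf 1[\sigma\in S']$ solves $\mc E$. If the formula is unsatisfiable, every solution of $\mc E$ has rank greater than $k$.
\end{lemma}
\begin{proof}
The first claim is immediate. For the second, let $M$ be a solution and call $S$ \emph{live} if $M(S,S)\ne0$. The cube $\Omega$ is live. We claim that a live $S$ fixing at most $3\ell-3$ variables contains two disjoint live subcubes, each fixing at most three more variables.

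For a set $J$ of at most three variables, partition $S$ according to the values on $J$. By the equations of type 3, the diagonal entries of the parts add up to $M(S,S)$, so some part is live. If the claim fails, exactly one part is live for every $J$. Define $\sigma_i$ to be the value of variable $i$ on the live part for $\{i\}$. If $i\in J$, then the part for $\{i\}$ that contains the live part for $J$ is itself live, again by type 3. So the live part for $J$ agrees with $\sigma$ on $J$. Take $J$ to be the variables of a clause that $\sigma$ falsifies. This clause is false on the whole live part, contrary to type 2. The claim follows.

Applying the claim for $\ell$ rounds gives $2^\ell$ pairwise disjoint live subcubes. By type 2 they index a diagonal submatrix of $M$, and its diagonal entries are nonzero. Hence $\rank M\ge2^\ell>k$.
\end{proof}

\subsection{The Instance}
We check all the equations at once by the standard test for vanishing on a cube (see \cite{BS}). Write $x\in\F^{4m}$ as $(x^1,x^2,x^3,x^4)$ with $x^j\in\F^m$. Let $W$ and $R$ be the multilinear polynomials in $x$ that equal $1$ and $\rho$ respectively at each tuple of $\mc E$, and vanish at all other Boolean points. Let $\varphi(x)=(x_i^2+x_i)_{i\le4m}$. For $z\in\F^m$ let $\iota(z)=((z,0,0,0),0)\in\D$. Define six points of $\D$ by
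\[ a_j=\iota(x^j)\quad(1\le j\le4),\qquad a_5=(x,0),\qquad a_6=(x,\varphi(x)). \]

\noindent
{\bf Vertices.} Let $U=\D^2$. Let $V$ consist of all $v=(x,a_7,a_8,a_9)\in\F^{4m}\times\D^3$. Each $v$ defines a linear map
\[ \Gamma_v:\F^9\to\D,\qquad\Gamma_v(s)=\sum_{j=1}^9s_ja_j . \]

\noindent
{\bf Labels.} Let $L'=\F^2$, and let $L$ be the space of polynomials over $\F$ in nine variables of total degree at most $d$. Both are regarded as $\F_2$-spaces. With $\mathbf e_1,\dots,\mathbf e_9$ the standard basis of $\F^9$, let $Z_v$ be the zero set in $L$ of
\[ T_x(p)=W(x)\big(p(\mathbf e_1)p(\mathbf e_2)+p(\mathbf e_3)^2+p(\mathbf e_4)^2\big)+R(x)+p(\mathbf e_5)+p(\mathbf e_6). \]
It is nonempty, since it contains $p(s)=R(x)s_6$.

\medskip\noindent
{\bf Edges.} For each $v\in V$ and $s,s'\in\F^9$ there is an edge joining $v$ to $u=(\Gamma_v(s),\Gamma_v(s'))$. Its projection is $\pi_e=(\ev_s,\ev_{s'})$, where $\ev_s(p)=p(s)$.

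\begin{lemma}\label{lem-uniform}
For independent uniform $v\in V$ and $s,s',s''\in\F^9$, the tuple $(x,\Gamma_v(s),\Gamma_v(s'),\Gamma_v(s''))$ is within statistical distance $2/q$ of uniform.
\end{lemma}
\begin{proof}
The last three coordinates of $s,s',s''$ form an invertible matrix except with probability at most $2/q$. When they do, the choice of $a_7,a_8,a_9$ makes the three images uniform and independent for every $x$.
\end{proof}

We now prove property (b). If $(b,p)\in\F_2\oplus L$ is nonzero, then
\begin{equation}\label{eq-smooth}
\Pr_s[\ev_s(b,p)=0]\le d/q .
\end{equation}
Let $\beta\ne0$, and apply \eqref{eq-smooth} to a nonzero element of $\col\beta$. Except with probability $d/q$ over $s$, there is an $h_1\in\Pol_1(\F)$ such that $h\mapsto\beta((h_1\circ\ev_s)h)$ is nonzero. Apply \eqref{eq-smooth} to this functional. Except with probability $d/q$ over $s'$, there is an $h_2\in\Pol_1(\F)$ with $\beta((h_1\circ\ev_s)(h_2\circ\ev_{s'}))=1$. So $\pi_e\beta=0$ with probability at most $2d/q\le2^{-2k}$.

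\subsection{Analysis: YES Case}
Let $\sigma$ satisfy the formula. Let $f$ be the multilinear polynomial on $\F^m$ that equals $\mathbf 1[\sigma\in S]$ at the name of each subcube $S$, and $0$ at unused names. By Lemma \ref{lem-rank}, the polynomial
\[ W(x)\big(f(x^1)f(x^2)+f(x^3)^2+f(x^4)^2\big)+R(x) \]
vanishes on $\{0,1\}^{4m}$. Its degree is at most $d$, so division writes it as $\sum_i(x_i^2+x_i)Q_i(x)$ with $\deg Q_i\le d-2$. Define a polynomial on $\D$ by
\[ P(x,x')=f(x^1)+\sum_ix'_iQ_i(x). \]
It has degree at most $d$. Also $P(a_j)=f(x^j)$ for $j\le4$, and $P(a_5)+P(a_6)=\sum_i(x_i^2+x_i)Q_i(x)$. Hence $p_v=P\circ\Gamma_v$ lies in $Z_v$. With $p_{(z,z')}=(P(z),P(z'))$, every edge is satisfied.

\subsection{Analysis: NO Case}
We first put Theorem \ref{thm-ldt} in the usual list decoding form.

\begin{lemma}\label{lem-list}
For each $F:\D\to\F$ there are a set $\Lambda(F)$ of at most $2/\theta$ polynomials of degree at most $d$, and a function $\widetilde F:\D\to\F$ with $\agr(\widetilde F)\le2\theta$, such that at each $z\in\D$ either $F(z)=\widetilde F(z)$ or $F(z)=P(z)$ for some $P\in\Lambda(F)$.
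\end{lemma}
\begin{proof}
Let $\Lambda(F)$ consist of the polynomials of degree at most $d$ that agree with $F$ on at least a $\theta$ fraction of $\D$. If there were $2/\theta$ of them, inclusion--exclusion would give $1\ge2-2d/(q\theta^2)$, which is false.

Put $\widetilde F(z)=z_1^{d+1}$ wherever $F$ agrees with a member of $\Lambda(F)$, and $\widetilde F(z)=F(z)$ elsewhere. A polynomial of degree at most $d$ agrees with $\widetilde F$ at points of the first kind on at most a $(d+1)/q$ fraction of $\D$. It agrees at points of the second kind on less than a $\theta$ fraction. Theorem \ref{thm-ldt} gives $\agr(\widetilde F)\le\theta+2\theta^4\le2\theta$.
\end{proof}

Fix a rank-$k$ labeling. For $u=(z,z')$ let $y'_u\in\Pol_2(\F)^*$ be the image of $y_u$ under the projection of $\F^2$ to its first coordinate. Call $u$ \emph{relevant} if $\rank y'_u\le k$.

For each $z'\in\D$ choose functions $F_{z',1},\dots,F_{z',2^k}:\D\to\F$ with the following property. Whenever $u=(z,z')$ is relevant and $(b,\gamma)\in\col y'_u$, we have $\gamma=F_{z',j}(z)$ for some $j$. This is possible because the column space has at most $2^k$ elements. Put
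\[ \Lambda_{z'}=\bigcup_j\Lambda(F_{z',j}),\qquad\text{so that}\quad|\Lambda_{z'}|\le2^{k+1}/\theta . \]

Pick a random edge $(v,s,s')$, and write $z=\Gamma_v(s)$, $z'=\Gamma_v(s')$ and $u=(z,z')$. We define four bad events, the first three of which require $\beta_v\ne\bot$.
\begin{itemize}
\item[B1.] The map $\ev_s$ is not injective on $\col\beta_v$.
\item[B2.] Some $(b,p)\in\col\beta_v$ and some $j$ have $p(s)=\widetilde F_{z',j}(z)$.
\item[B3.] Some $(b,p)\in\col\beta_v$ and $P\in\Lambda_{z'}$ have $p(s)=P(z)$ but $p\ne P\circ\Gamma_v$.
\item[B4.] Two distinct members of $\Lambda_{z'}$ agree at $z$.
\end{itemize}

\begin{lemma}\label{lem-bad}
The probability that one of these events occurs is at most $3\cdot2^{-3k}+5\cdot2^{-8k}$.
\end{lemma}
\begin{proof}
By \eqref{eq-smooth}, $\Pr[\mathrm{B1}]\le2^kd/q\le2^{-8k}$.

For B3, fix $v$ and $s'$. This fixes $\Lambda_{z'}$ and leaves $s$ uniform. So $\Pr[\mathrm{B3}]\le2^k(2^{k+1}/\theta)(d/q)\le2^{-8k}$.

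For B4, Lemma \ref{lem-uniform} lets us treat $z$ as uniform and independent of $z'$. So
\[ \Pr[\mathrm{B4}]\le(2^{k+1}/\theta)^2(d/q)+2/q\le3\cdot2^{-8k}. \]

For B2, list each $\col\beta_v$ as a sequence of length $2^k$, repeating elements if necessary. Fix a position in the sequence, let $(b,p)$ be its entry, and fix $j$. Sample $s$ as $s^{(0)}+\lambda s^{(1)}$, with $s^{(0)},s^{(1)}\in\F^9$ and $\lambda\in\F$ uniform and independent. Given everything except $\lambda$, the value $p(s)$ is a polynomial of degree at most $d$ in $\lambda$, and
\[ z=\Gamma_v(s^{(0)})+\lambda\,\Gamma_v(s^{(1)}). \]
By Lemma \ref{lem-uniform}, up to statistical distance $3/q$ this parametrizes a uniformly random line independent of $z'$. Hence
\[ \Pr\big[p(s)=\widetilde F_{z',j}(z)\big]\le\E_{z'}\big[\agr(\widetilde F_{z',j})\big]+3/q\le3\theta . \]
A union bound over positions and over $j$ gives $\Pr[\mathrm{B2}]\le3\cdot4^k\theta=3\cdot2^{-3k}$.
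\end{proof}

We now attach to each $u=(z,z')$ a polynomial $E_u$ on $\F^{4m}$. It is important that $E_u$ depends on $u$ alone, since this avoids a union bound over all matrices that can be formed from the list.

If $u$ is relevant, fix a basis $(b_i,\gamma_i)$ of $\col y'_u$, and let $B$ be the matrix of $y'_u$ in this basis. Suppose that for each $i$ exactly one $P_i\in\Lambda_{z'}$ has $P_i(z)=\gamma_i$. Then define
\[ M_u(t,t')=\sum_{i,j}B_{ij}P_i(\iota(t))P_j(\iota(t'))\quad(t,t'\in\F^m),\qquad P_u=\sum_{i,j}B_{ij}b_jP_i, \]
and
\[ E_u(x)=W(x)\big(M_u(x^1,x^2)+M_u(x^3,x^3)+M_u(x^4,x^4)\big)+R(x)+P_u(x,0)+P_u(x,\varphi(x)). \]
In all other cases put $E_u=1$.

\begin{lemma}\label{lem-nonzero}
Every $E_u$ is a nonzero polynomial of degree at most $3d$.
\end{lemma}
\begin{proof}
The degree is at most $4m+2d\le3d$. At a Boolean $x$ we have $\varphi(x)=0$, so the last two terms of $E_u(x)$ cancel. If $E_u$ were zero, the restriction of $M_u$ to the names of subcubes would therefore solve $\mc E$. This matrix has rank at most $k$, contrary to Lemma \ref{lem-rank}.
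\end{proof}

\begin{lemma}\label{lem-root}
If the edge is satisfied and none of \textnormal{B1--B4} occurs, then $E_u(x)=0$, where $x$ is the first component of $v$.
\end{lemma}
\begin{proof}
The edge is satisfied, so $\ev_s\beta_v=y'_u$. Since B1 does not occur, Lemma \ref{lem-inj} shows that $u$ is relevant and that $\ev_s$ maps $\col\beta_v$ bijectively onto $\col y'_u$. Let $(b_i,p_i)$ be the preimage of $(b_i,\gamma_i)$. By the same lemma, $\beta_v$ has matrix $B$ in this basis.

For each $i$ we have $p_i(s)=\gamma_i=F_{z',j}(z)$ for some $j$. Since B2 does not occur, Lemma \ref{lem-list} gives a $P_i\in\Lambda_{z'}$ with $P_i(z)=\gamma_i$. It is unique because B4 does not occur, and $p_i=P_i\circ\Gamma_v$ because B3 does not occur. In particular $p_i(\mathbf e_t)=P_i(a_t)$ for $1\le t\le6$.

Extend $\beta_v$ to an $\F$-linear functional on $\F\otimes\Pol_2(L)$. This is the space of maps $L\to\F$ whose coordinates over $\F_2$ have degree at most $2$. Equation \eqref{eq-basis} extends $\F$-bilinearly. Regarding $p(\mathbf e_t)$ as a function of $p\in L$, it gives
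\[ \beta_v\big(p(\mathbf e_t)p(\mathbf e_{t'})\big)=\sum_{i,j}B_{ij}P_i(a_t)P_j(a_{t'}),\qquad\beta_v\big(p(\mathbf e_t)\cdot1\big)=P_u(a_t). \]
Since $\beta_v(1)=1$, it follows that $\beta_v(T_x)=E_u(x)$. The coordinates of $T_x$ vanish on $Z_v$ and $\beta_v$ respects $v$, so $\beta_v(T_x)=0$.
\end{proof}

By Lemma \ref{lem-uniform}, the pair $(x,u)$ is within distance $2/q$ of uniform. Lemma \ref{lem-nonzero} then gives
\[ \Pr[E_u(x)=0]\le(3d+2)/q\le2^{-8k}. \]
By Lemmas \ref{lem-bad} and \ref{lem-root}, and since $k\ge2$, the fraction of satisfied edges is at most
\[ 3\cdot2^{-3k}+6\cdot2^{-8k}\le4\cdot2^{-3k}\le2^{-2k}. \]

\subsubsection{Choice of parameters}
We have $d=O(\log N\cdot\log k)$. Since $k\ge\log N$, we also have $\log q=O(k+\log d)=O(k)$. The dimension of $L$ over $\F_2$ is at most $(d+1)^9\log q=O(\Delta_k)$, and that of $L'$ is $2\log q$. This is property (a). There are $q^{28m+18}=2^{O(\Delta_k)}$ edges. The polynomials $W$ and $R$ can be written down in time $2^{O(m)}$, and each $Z_v$ can be found by running through $L$. The whole construction takes time $2^{O(\Delta_k)}$, and Theorem \ref{thm-LC} is proved.

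\end{document}
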